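\documentclass[reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title[Semisimple pointed Hopf algebras]{Semisimple Pointed Hopf Algebras in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a non-commutative, non-cocommutative analogue of Nagata's
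description of finite linearly reductive group schemes. Let $H$ be a
semisimple pointed Hopf algebra over an algebraically closed field $k$
of characteristic $p>0$, with group of grouplike elements $\Gamma$.
We show that $H$ is a biproduct of $k\Gamma$ with a braided form of the
function algebra of a $p$-group, provided that $\Gamma$ is nilpotent or
has order prime to $p-1$. In characteristic $2$ this describes all
semisimple pointed Hopf algebras. The proof combines an obstruction
to non-symmetric braidings with a theorem of Schur--Zassenhaus type,
which applies whenever the coradical is a Hopf subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. A finite dimensional Hopf
algebra $H$ over $k$ is \textit{semisimple} if its modules are
completely reducible, \textit{cosemisimple} if its comodules are, and
\textit{pointed} if its simple comodules have dimension one. In
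characteristic zero the first two conditions are equivalent and imply
$S^2=\id$ \cite{LR}. In characteristic $p>0$ they are different, and both
occur in the Galois theory of Kadison and Nikshych \cite{KN}. An
irreducible Frobenius extension of depth two which is split and separable
is Galois for a Hopf algebra having both properties. Such a Hopf algebra
is involutory, has dimension prime to $p$, and lifts to characteristic
zero \cite{EG1}. Much less is known about Hopf algebras that are only
semisimple. Kaplansky's fifth conjecture \cite{Ka} predicts that they are
involutory.

In this paper we study their structure in the pointed case. The model is
the following classical result on finite group schemes.

\begin{theorem}[Nagata \cite{Na}; see {\cite[5.7]{M}}]
\label{nagata}
A semisimple cocommutative Hopf algebra in characteristic $p$ is a smash
product $k^P\# k\Gamma$, where $P$ is a finite $p$-group and $\Gamma$
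is a group of order prime to $p$ acting on $P$.
\end{theorem}

Masuoka \cite{Ma} removed cocommutativity when the coradical is $k1$, and
we use his theorem below. Etingof, Ostrik and Venkatesh \cite{EOV}
replaced cocommutativity by a triangular structure.

To state our results, let $K$ be a semisimple and cosemisimple Hopf
algebra. Take a Tannakian subcategory $\cE\simeq\Rep\Lambda$ of the
category of Yetter--Drinfeld modules over $K$, and a finite $p$-group $P$
on which $\Lambda$ acts. The function algebra $k^P$ then corresponds to a
braided Hopf algebra $\cO(P)$ in $\cE$. The biproduct $\cO(P)\# K$ is
semisimple with coradical $K$. We call Hopf algebras of this form
\textit{standard} (cf.\ Definition~\ref{standard}).

\begin{theorem}
\label{main}
Let $H$ be a semisimple pointed Hopf algebra in characteristic $p>0$,
with group of grouplike elements $\Gamma$. If $\Gamma$ is nilpotent, or
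if $|\Gamma|$ is prime to $p-1$, then $H$ is standard:
\[
H\cong \cO(P)\# k\Gamma .
\]
In particular, every semisimple pointed Hopf algebra in characteristic
$2$ is standard.
\end{theorem}

No projection of $H$ onto $k\Gamma$ is assumed. Its existence is part of
the conclusion, and it fails in general without semisimplicity, for
instance for $u_q(\mathfrak{sl}_2)$. Nor do we assume that $H$ is generated
by grouplike and skew-primitive elements. The projection is supplied by
our second theorem, in which $H$ need not be pointed. Here $\theta$ is the
twist $x\mapsto x_{(-1)}\cdot x_{(0)}$ of a Yetter--Drinfeld module.

\begin{theorem}
\label{splitting}
Let $H$ be a semisimple Hopf algebra in characteristic $p>0$ whose
coradical $K$ is a Hopf subalgebra, and let $V$ be its infinitesimal
Yetter--Drinfeld module. Then $H$ is standard if and only if $\theta$ is
the identity on $V$ and on $V\otimes V$.
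\end{theorem}

For an arbitrary group of grouplike elements we obtain the following.

\begin{theorem}
\label{arbitrary}
Every semisimple pointed Hopf algebra $H$ in characteristic $p>0$ is
involutory. It is standard if and only if the grouplike elements $g$ for
which some $x\in H\setminus k\Gamma$ satisfies
$\Delta(x)=x\otimes 1+g\otimes x$ commute with one another.
\end{theorem}

We have not proved that these grouplike elements always commute when $p$
is odd, and we do not settle Kaplansky's conjecture in general.
Proposition~\ref{residual} describes the configuration left open in the
pointed case.

We work in the framework of the lifting method of Andruskiewitsch and
Schneider \cite{AS}, recalled in Section~2, but use no classification of
Nichols algebras. In Section~3 we show that the Brauer character of the
diagram of $H$ has no zeros. This is a variant of the positivity
argument of Larson and Radford \cite{LR}. A non-trivial double braiding
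between two summands of $V$ would produce a zero. To see this we adapt
a subquotient construction used for diagonal braidings by Andruskiewitsch,
Angiono and Heckenberger \cite{AAH}. In Section~4 we reconstruct a second
Hopf algebra from $K$-equivariant $H$-comodules and show that it is the
function algebra of a finite group. In Section~5 the Schur--Zassenhaus
theorem for this group yields the projection of $H$ onto $K$.

\section{Hopf algebras over their coradical}

This section fixes notation for Yetter--Drinfeld modules and for the
diagram of a Hopf algebra, and lists the results that we quote. We then
discuss Tannakian subcategories and construct the standard Hopf algebras.

From now on $k$ is algebraically closed of characteristic $p>0$. All Hopf
algebras, modules and comodules are finite dimensional. We write $A^+$
for the kernel of the counit on a subalgebra $A$ of a Hopf algebra.

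\subsection*{Results used}
Recall that $H$ is semisimple if and only if it has a left integral $t$
with $\eps(t)=1$. We also need the following theorems.
\begin{enumerate}
\item[(A)] A Hopf algebra is a free left and right module over each of
its left coideal subalgebras \cite{NZ,Sk}. In particular, Hopf subalgebras
of a semisimple Hopf algebra are semisimple. If $\rho:H\to\overline H$ is a
surjection of Hopf algebras and
$N=\{h\in H\,|\,h_{(1)}\otimes\rho(h_{(2)})=h\otimes 1\}$, then
$\ker\rho=HN^+$ \cite{Sk}.
\item[(B)] A semisimple and cosemisimple Hopf algebra $K$ is involutory
and has dimension prime to $p$ \cite{EG1}. Its Drinfeld double $D(K)$ is
again semisimple and cosemisimple.
\item[(C)] If a semisimple and cosemisimple Hopf algebra is triangular
with Drinfeld element $1$, then its modules form a symmetric category
equivalent to the representation category of a finite group of order
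prime to $p$ \cite{EG2}.
\item[(D)] A semisimple Hopf algebra with coradical $k1$ is isomorphic to
$k^P$ for a finite $p$-group $P$ \cite{Ma}.
\end{enumerate}

\subsection*{Yetter--Drinfeld modules}
Let $K$ be semisimple and cosemisimple. We denote by $\YD(K)$ the category
of left $K$-modules with a left $K$-coaction
$\delta(x)=x_{(-1)}\otimes x_{(0)}$ such that
\begin{equation}
\delta(a\cdot x)=a_{(1)}x_{(-1)}S(a_{(3)})\otimes a_{(2)}\cdot x_{(0)}
\qquad (a\in K).
\label{yd}
\end{equation}
This category is semisimple by (B). Its braiding and twist are
\begin{equation}
c_{X,Y}(x\otimes y)=x_{(-1)}\cdot y\otimes x_{(0)},\qquad
\theta_X(x)=x_{(-1)}\cdot x_{(0)} .
\label{braiding}
\end{equation}
The first formula makes sense for any $K$-module $Y$, and it is natural
with respect to $K$-linear maps in $Y$. Since $K$ is involutory, $\theta_X$
is an automorphism of $X$, with inverse
$x\mapsto S(x_{(-1)})\cdot x_{(0)}$ given by the Drinfeld element. It
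satisfies
\begin{equation}
\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y).
\label{balance}
\end{equation}

For $K=k\Gamma$ we write $\YD(\Gamma)$. An object is then a
$\Gamma$-module $X=\bigoplus_g X_g$ with $h\cdot X_g=X_{hgh^{-1}}$.
The twist acts on $X_g$ as $g$, so it is diagonalizable.

\subsection*{The diagram}
Let $H$ be semisimple, and suppose that its coradical $K$ is a Hopf
subalgebra. Then $K$ is semisimple and cosemisimple. The graded Hopf
algebra of the coradical filtration is a biproduct $\gr H=R\# K$
\cite{R2,AS}. Here $R=\bigoplus_n R(n)$ consists of the right coinvariants
for the projection $\gr H\to K$. It is a Hopf algebra in $\YD(K)$, called
the \textit{diagram} of $H$. We have $R(0)=k1$, and $V=R(1)$ is called the
\textit{infinitesimal} Yetter--Drinfeld module of $H$. The iterated
coproduct gives embeddings
\begin{equation}
R(n)\hookrightarrow V^{\otimes n}
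\label{cotensor}
\end{equation}
in $\YD(K)$. The subalgebra generated by $V$ is its Nichols algebra.

If $K=k\Gamma$, the Taft--Wilson theorem \cite[5.4]{M} identifies $V_g$
with
\begin{equation}
\{x\in H\,|\,\Delta(x)=x\otimes 1+g\otimes x\}\,/\,k(1-g).
\label{taftwilson}
\end{equation}

In any biproduct $E\# K$ the antipode satisfies
$S(x)=S(x_{(-1)})S_E(x_{(0)})$ for $x\in E$. Applying this twice gives
\begin{equation}
S^2|_E=\theta_E^{-1}S_E^2 .
\label{square}
\end{equation}

\subsection*{Tannakian subcategories}
We call a tensor subcategory $\cE$ of $\YD(K)$ \textit{Tannakian} if
$\theta$ is the identity on all its objects. Such a category is symmetric
by Eq.~(\ref{balance}). By the same equation and the hexagon axioms, an
object $X$ generates a Tannakian subcategory if and only if $\theta$ is
the identity on $X$ and on $X\otimes X$.

\begin{lemma}
\label{fiber}
Let $\cE$ be Tannakian, and let $\cF$ be the category of $K$-module direct
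summands of objects of $\cE$. There is a fiber functor $\omega$ on $\cF$
such that $\omega(c_{X,Y})$ is the flip for all $X\in\cE$ and $Y\in\cF$.
It gives tensor equivalences
\[
\cE\simeq\Rep\Lambda,\qquad \cF\simeq\Rep\Lambda_0
\]
for finite groups $\Lambda$ and $\Lambda_0$ of order prime to $p$.
\end{lemma}
\begin{proof}
The category $\cF$ is the module category of a quotient Hopf algebra
$\overline K$ of $K$, which is semisimple and cosemisimple. For
$X,Y\in\cE$, the map $c_{X,Y}$ is natural for $K$-linear maps in $Y$.
Since it equals $c_{Y,X}^{-1}$, it is natural for $K$-linear maps in $X$
as well. It therefore passes to direct summands and defines a symmetry of
$\cF$. The resulting triangular structure on $\overline K$ has Drinfeld
element $1$, because $\theta=\id$. Now (C) supplies $\Lambda_0$ and
$\omega$.

Composing $\omega$ with $\cE\to\cF$ gives a symmetric fiber functor on
$\cE$. Hence $\cE\simeq\Rep\Lambda$ for a finite group scheme $\Lambda$.
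Its order is the Frobenius--Perron dimension of $\cE$, which divides
$\dim D(K)$ and so is prime to $p$. Thus $\Lambda$ is an ordinary finite
group.
\end{proof}

\begin{definition}
\label{standard}
Let $\cE\simeq\Rep\Lambda$ be a Tannakian subcategory of $\YD(K)$, and let
$\Lambda$ act by automorphisms on a finite $p$-group $P$. Denote by
$\cO(P)$ the Hopf algebra in $\cE$ corresponding to $k^P$. A Hopf algebra
isomorphic to some $\cO(P)\# K$ is called \textit{standard}.
\end{definition}

\begin{proposition}
\label{examples}
The Hopf algebra $\cO(P)\# K$ is semisimple and involutory. Its coradical
is $K$, and its infinitesimal module belongs to $\cE$.
\end{proposition}
\begin{proof}
The characteristic function of $1\in P$ gives a $K$-invariant integral
$e\in\cO(P)$ with $\eps(e)=1$. If $t$ is the normalized integral of $K$,
then $et$ is a normalized integral of the biproduct. The antipode is an
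involution by Eq.~(\ref{square}).

Since $kP$ is local, $k^P$ has coradical $k1$. Its coradical filtration is
$\Lambda$-stable, so it corresponds to a filtration of $\cO(P)$ in $\cE$.
Tensoring this with $K$ gives the coradical filtration of $\cO(P)\#K$.
\end{proof}

\begin{remark}
If $\Gamma$ is abelian, the Tannakian subcategories of $\YD(\Gamma)$
correspond to the subgroups $D\subseteq\Gamma\times\widehat\Gamma$ such
that $\chi(g)=1$ for all $(g,\chi)\in D$, and $\Lambda=\widehat D$.
Taking $D\subseteq\widehat\Gamma$ gives the smash products $k^P\#k\Gamma$,
which for abelian $P$ are the Hopf algebras of Theorem~\ref{nagata}.
Taking $D\subseteq\Gamma$ gives the function algebras of the groups
$P\rtimes\widehat\Gamma$.
\end{remark}

\section{The braiding of a semisimple pointed Hopf algebra}

Throughout this section $H$ is semisimple and pointed, with coradical
$k\Gamma$, diagram $R$ and infinitesimal module $V$. Thus $p$ does not
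divide $|\Gamma|$. We first show that a primitive element with non-trivial
twist would contradict the positivity of a certain trace. The key step,
Proposition~\ref{mutual}, applies this to a modified coproduct on a
subalgebra of $R$. We then take $p$-th powers of skew-primitive elements
to reduce the symmetry of $V$ to a question about $\Gamma$.

\subsection*{A trace obstruction}
Fix an identification of the roots of unity in $k$ with the complex roots
of unity of order prime to $p$. Write $\chi_W$ for the Brauer character of
a $\Gamma$-module $W$.

\begin{lemma}
\label{nonzero}
We have $\chi_R(\gamma)\neq 0$ for every $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $H$ by conjugation. This module is isomorphic to
$\gr H=R\otimes k\Gamma$. It is also isomorphic to $\bigoplus_W\End_k(W)$,
where $W$ runs through the simple $H$-modules. Hence
\[
|C_\Gamma(\gamma)|\,\chi_R(\gamma)=\sum_W|\chi_W(\gamma)|^2 .
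\]
The trivial module contributes $1$ to the right hand side.
\end{proof}

\begin{lemma}
\label{primitive}
Let $\Gamma'\subseteq\Gamma$ be a subgroup. Let $A\subseteq R$ be a graded
subalgebra which is an object of $\YD(\Gamma')$ for the inherited action
and coaction, and assume that $R$ is a projective right $A$-module. Suppose
that $A$ is a graded Hopf algebra in $\YD(\Gamma')$ for some coproduct,
not necessarily that of $R$. Then $\theta$ fixes every primitive element
of $A$.
\end{lemma}
\begin{proof}
Otherwise there are $\gamma\in\Gamma'$ and a non-zero primitive element
$z\in A_\gamma$, homogeneous of positive degree, with $\gamma\cdot z=qz$
and $q\neq1$. Let $m$ be minimal with $z^m=0$. One homogeneous component
of the coproduct of $z^m$ is
\[
(1+q+\cdots+q^{m-1})\,z\otimes z^{m-1}.
\]
It must vanish, so $q^m=1$. The Brauer trace of $\gamma$ on $k[z]$ is
therefore zero.

Apply (A) to the Hopf subalgebra $k[z]\# k\langle\gamma\rangle$ of
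$A\# k\Gamma'$. Since $A$ is a direct summand of $A\# k\Gamma'$ as a right
$A$-module, $A$ is a projective right $k[z]$-module. The same then holds
for $R$.

Choose a $\gamma$-stable complement $U$ of $Rz$ in $R$. As $k[z]$ is
local, multiplication $U\otimes k[z]\to R$ is bijective, and it commutes
with $\gamma$. Thus $\chi_R(\gamma)=0$, contrary to Lemma~\ref{nonzero}.
\end{proof}

Taking $A=R$ gives the first restriction on $V$.

\begin{corollary}
\label{twist}
We have $\theta_V=\id$; that is, each $g\in\Gamma$ acts trivially on $V_g$.
\end{corollary}

\subsection*{Pairs of summands}
For a subgroup $\Gamma'\subseteq\Gamma$, put
$V_{\Gamma'}=\bigoplus_{g\in\Gamma'}V_g$. This is an object of
$\YD(\Gamma')$.

\begin{proposition}
\label{mutual}
Let $X$ and $Y$ be subobjects of $V_{\Gamma'}$ in $\YD(\Gamma')$ with
$X\cap Y=0$. Then $c_{Y,X}\,c_{X,Y}=\id$.
\end{proposition}
\begin{proof}
Let $B\subseteq R$ be the subalgebra generated by $X\oplus Y$. It is the
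Nichols algebra of $X\oplus Y$. It therefore has a second Hopf algebra
grading $B=\bigoplus_{i\in\mathbb Z}B^i$, by \textit{weight}, in which $X$
has weight $1$ and $Y$ has weight $-1$. Write $\Delta_B$ for its braided
coproduct, and set
\[
L=\{x\in B\,|\,\Delta_B(x)\in B\otimes B^{\leq0}\}.
\]
This is a subalgebra of $B$ in $\YD(\Gamma')$, homogeneous for both
gradings. The counit axiom gives $L\subseteq B^{\leq0}$, and
coassociativity gives $\Delta_B(L)\subseteq B\otimes L$. Thus $L$ is a left
coideal subalgebra of $\gr H$. By (A), the direct summand $R$ of $\gr H$ is
a projective right $L$-module.

Let $A=L\cap B^0$. All weights of $L$ are non-positive, so the projection
$\pi_0:L\to A$ is an algebra map. Hence
\[
\delta_0=(\id\otimes\pi_0)\Delta_B:L\longrightarrow B\otimes A
\]
is an algebra map into the braided tensor product.

We claim that $\delta_0(L)\subseteq L\otimes A$. In the twice iterated
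coproduct of $x\in L$, the last two tensor factors have total weight at
most $0$. In the terms where the last factor has weight $0$, the middle
factor therefore has weight at most $0$. This proves the claim, and
comparison of weights then gives $\delta_0(A)\subseteq A\otimes A$.

Both $(\delta_0\otimes\id)\delta_0$ and $(\id\otimes\delta_0)\delta_0$
select the terms of the iterated coproduct whose last two factors each
have weight $0$, so they coincide. The counit axioms are inherited from
$B$. It follows that $(A,\delta_0)$ is a connected graded bialgebra, and
so a Hopf algebra, in $\YD(\Gamma')$. Moreover, $L$ is a right Hopf module
over $A$. By the fundamental theorem on braided Hopf modules \cite{T}, $L$
is a free right $A$-module. Consequently $R$ is projective over $A$, and
Lemma~\ref{primitive} applies to $A$.

Suppose now that $c^2\neq\id$ on $X\otimes Y$. By Corollary~\ref{twist} and
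Eq.~(\ref{balance}), $c^2=\theta$ on this space. So there is a non-zero
$u\in X\otimes Y$ with $c^2u=\theta u=qu$ and $q\neq1$. Let $z\in B$ be the
image of $u-cu$ under multiplication. Since $(1+c)(1-c)u=(1-q)u$, we have
\[
\Delta_B(z)=z\otimes1+(1-q)u+1\otimes z .
\]
This shows that $z\neq0$ and $z\in A$. The second tensor factor of $u$ has
weight $-1$, so $\delta_0(z)=z\otimes1+1\otimes z$. But $\theta z=qz$,
which contradicts Lemma~\ref{primitive}.
\end{proof}

Let $\Sigma=\{g\in\Gamma\,|\,V_g\neq0\}$ be the support of $V$.

\begin{corollary}
\label{commuting}
The object $V$ generates a Tannakian subcategory if and only if the
elements of $\Sigma$ commute with one another.
\end{corollary}
\begin{proof}
The operator $c^2$ maps $V_g\otimes V_h$ into $V\otimes V_{ghg^{-1}}$. If it
is the identity and $g,h\in\Sigma$, then $gh=hg$.

Conversely, suppose that $\Gamma'=\langle\Sigma\rangle$ is abelian. Then
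$V=V_{\Gamma'}$ is a direct sum of one-dimensional objects of
$\YD(\Gamma')$. We have $c^2=\id$ on the tensor product of two different
summands by Proposition~\ref{mutual}, and on the tensor square of a summand
by Corollary~\ref{twist}. Hence $\theta$ is trivial on $V$ and on
$V\otimes V$.
\end{proof}

\subsection*{Powers of skew-primitive elements}

\begin{lemma}
\label{frobenius}
If $g\in\Sigma$, then $g^p\in\Sigma$.
\end{lemma}
\begin{proof}
Choose $x\in H\setminus k\Gamma$ with $\Delta(x)=x\otimes1+g\otimes x$.
Conjugation by $g$ is diagonalizable and fixes $1-g$. By
Corollary~\ref{twist} it is trivial on the quotient (\ref{taftwilson}).
Thus $gx=xg$, and
\[
\Delta(x^p)=x^p\otimes1+g^p\otimes x^p .
\]
If $g^p\notin\Sigma$, then $x^p=\lambda^p(1-g^p)$ for some $\lambda\in k$.
The non-zero element $x-\lambda(1-g)$ is then nilpotent. This is
impossible, since the Hopf subalgebra generated by $g$ and $x$ is
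commutative and semisimple.
\end{proof}

\begin{proposition}
\label{residual}
Suppose that two elements of $\Sigma$ do not commute. Then there are a
non-abelian subgroup $\Gamma'\subseteq\Gamma$ and an element
$g\in\Sigma\cap\Gamma'$ whose $\Gamma'$-conjugacy class generates $\Gamma'$
and contains $g^p$. In particular, $\Gamma'/[\Gamma',\Gamma']$ is cyclic of
order dividing $p-1$.
\end{proposition}
\begin{proof}
Choose $\Gamma'$ minimal among the non-abelian subgroups generated by
subsets of $\Sigma$. The set $\Sigma\cap\Gamma'$ is a union of conjugacy
classes of $\Gamma'$, and distinct classes support subobjects of
$V_{\Gamma'}$ with zero intersection. By Proposition~\ref{mutual}, elements
of distinct classes commute. Some class $C$ therefore contains two
non-commuting elements, and $C$ generates $\Gamma'$ by minimality.

Take $g\in C$. By Lemma~\ref{frobenius}, $g^p\in\Sigma\cap\Gamma'$. If
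$g^p\notin C$, then $g^p$ commutes with $C$ and so is central in
$\Gamma'$. The order of $g$ is prime to $p$, so $g$ would be central too,
contrary to the choice of $C$. Hence $g^p\in C$. The image of $g$ generates
the abelianization of $\Gamma'$ and is equal to its own $p$-th power.
\end{proof}

\begin{corollary}
\label{tannakian}
If $\Gamma$ is nilpotent, or if $|\Gamma|$ is prime to $p-1$, then $V$
generates a Tannakian subcategory.
\end{corollary}
\begin{proof}
By Corollary~\ref{commuting}, it suffices to exclude the subgroup $\Gamma'$
of Proposition~\ref{residual}. A nilpotent group with cyclic abelianization
is cyclic, which settles the first case. In the second case $\Gamma'$ would
be perfect. Its order would be prime to $p(p-1)$, hence odd, contradicting
the Feit--Thompson theorem \cite{FT}.
\end{proof}

\section{Equivariant comodules and a finite group}

We now drop the assumption that $H$ is pointed. In this section $H$ is
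semisimple, its coradical $K$ is a Hopf subalgebra, and $V$ generates a
Tannakian subcategory $\cE\subseteq\YD(K)$. We keep the notation $\cF$,
$\omega$, $\Lambda$, $\Lambda_0$ of Lemma~\ref{fiber}. We enlarge $\cE$ to
a tensor category $\cD$ that records the extensions between simple
$H$-comodules. The aim is Theorem~\ref{group}, which identifies $\cD$ with
the representation category of a finite group.

\subsection*{Equivariant comodules}
Let $\widehat\cD$ be the category of left $K$-modules with a left
\textit{$H$-coaction} satisfying Eq.~(\ref{yd}). With the diagonal action
and coaction it is a finite tensor category. Indeed, it is the module
category of the Hopf subalgebra of $D(H)$ generated by $K$ and $H^*$.

The socle filtration of the underlying comodule of an object is
$K$-stable, and its successive quotients lie in $\YD(K)$. Hence $\YD(K)$ is
the subcategory of semisimple objects of $\widehat\cD$. Let $\cD$ be the
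tensor subcategory of objects whose composition factors lie in $\cE$.

With the adjoint action of $K$ and the coaction $\Delta$, the algebra $H$
is an algebra in $\widehat\cD$. Its subobjects are the $K$-stable left
coideals. Composition with $\eps$ gives a bijection
\begin{equation}
\Hom_{\widehat\cD}(M,H)\cong\Hom_K(M,k),
\label{universal}
\end{equation}
whose inverse sends $\phi$ to $m\mapsto m_{(-1)}\phi(m_{(0)})$. Since $K$
is semisimple, $H$ is injective in $\widehat\cD$.

\begin{lemma}
\label{hull}
If $E\subseteq H$ is a left coideal with $E\cap K=k1$, then
$\gr E\subseteq R$. The injective hull of $k$ in $\widehat\cD$ belongs to
$\cD$ and has the same dimension as $R$.
\end{lemma}
\begin{proof}
The space $\gr E$ is a graded left coideal of $\gr H$ with degree zero part
$k1$. For $x\in\gr E$, the component of $\Delta(x)$ in $\gr H\otimes K$
thus lies in $\gr H\otimes k1$. By the counit axiom it equals $x\otimes1$,
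so $x\in R$.

Write $H=E_0\oplus E_1$ in $\widehat\cD$, where $E_0$ is an injective hull
of $k1$. Then $E_0\cap K=k1$, so $\gr E_0\subseteq R$. The socle filtration
respects direct sums, and hence $\gr H=\gr E_0\oplus\gr E_1$.

A non-zero graded left coideal of $\gr H$ has non-zero degree zero part,
again by the counit axiom. Therefore $R\cap\gr E_1=0$, and $\gr E_0=R$. By
(\ref{cotensor}), the composition factors of $E_0$ lie in $\cE$.
\end{proof}

\subsection*{A second Hopf algebra}
Every object of $\cD$, regarded as a $K$-module, belongs to $\cF$. Thus
$\omega$ defines a fiber functor on $\cD$. By Tannakian reconstruction
\cite[Ch.~5]{EGNO}, it identifies $\cD$ with the category of left comodules
over a finite dimensional Hopf algebra $H'$. The semisimple objects form
the subcategory $\cE$, so the coradical of $H'$ is the Hopf subalgebra
$k^\Lambda$. The functor $\cD\to\cF$ corresponds to a surjection of Hopf
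algebras
\[
\rho:H'\longrightarrow k^{\Lambda_0}.
\]

Let $N\subseteq H$ be the largest subobject belonging to $\cD$. It is a
subalgebra, since $N\cdot N$ is a quotient of $N\otimes N$. Put
\[
N'=\{h\in H'\,|\,h_{(1)}\otimes\rho(h_{(2)})=h\otimes1\}.
\]

\begin{lemma}
\label{compare}
There is an isomorphism $\omega(N)\cong N'$ of $H'$-comodule algebras that
preserves the counits.
\end{lemma}
\begin{proof}
By Eq.~(\ref{universal}), $N$ represents the functor
$M\mapsto\Hom_{\cF}(M,k)$ on $\cD$, with universal element $\eps$. The
comodule $N'$ represents the same functor, also with universal element
$\eps$. In each case the multiplication is the unique morphism whose
composite with $\eps$ is $\eps\otimes\eps$. The unit is determined in the
same way.
\end{proof}

\begin{proposition}
\label{central}
The Hopf algebra $H'$ is semisimple, and its coradical is central.
\end{proposition}
\begin{proof}
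By (A), $H$ is free over $N$, so the trivial module is projective over $N$.
Hence there is $e\in N$ with $\eps(e)=1$ and $ne=\eps(n)e$ for all
$n\in N$. The elements satisfying the latter condition form a
$K$-submodule of $N$. As $K$ is semisimple, we may choose $e$ to be
$K$-invariant.

The properties of $e$ are now identities between $K$-linear maps. Applying
$\omega$ and Lemma~\ref{compare}, we obtain $e'\in N'$ with $\eps(e')=1$
and $N'^+e'=0$. Let $t\in H'$ map under $\rho$ to the normalized integral
of $k^{\Lambda_0}$. For $h\in H'$, (A) gives
\[
ht-\eps(h)t\in\ker\rho=H'N'^+ .
\]
Thus $te'$ is a left integral of $H'$ with $\eps(te')=1$, and $H'$ is
semisimple.

Let $X\in\cE$ and $M\in\cD$. The map $c_{X,M}$ of Eq.~(\ref{braiding}) is
$K$-linear by Eq.~(\ref{yd}) for $X$, and it is $H$-colinear by
Eq.~(\ref{yd}) for $M$. So it is a morphism in $\cD$. By Lemma~\ref{fiber},
its image under $\omega$ is the flip. Colinearity of the flip says that the
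matrix coefficients of $\omega(X)$ commute with those of $\omega(M)$. As
$X$ and $M$ vary, these span $k^\Lambda$ and $H'$ respectively.
\end{proof}

\begin{theorem}
\label{group}
We have $H'\cong k^G$ for a finite group $G$. The inclusion
$k^\Lambda\subseteq H'$ corresponds to a surjection $G\to\Lambda$ whose
kernel $Q$ is a $p$-group.
\end{theorem}
\begin{proof}
The quotient Hopf algebra $H'/H'(k^\Lambda)^+$ is semisimple and has
coradical $k1$. By (D), it is $k^Q$ for a $p$-group $Q$. It remains to show
that every simple $H'$-module $W$ has dimension one.

The central Hopf subalgebra $k^\Lambda$ acts on $W$ by scalars. Hence the
adjoint action of $H'$ on $\End_k(W)$ factors through $k^Q$, so that
$\End_k(W)$ is a $Q$-graded algebra. A homogeneous element is an
$H'$-linear map $U\otimes W\to W$, where $U$ is the one-dimensional module
given by its degree. By Schur's lemma, each non-zero homogeneous component
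is spanned by an invertible element.

Thus $\End_k(W)$ is a twisted group algebra of a subgroup of $Q$. The
twisting cocycle is a coboundary, since $k^\times$ is uniquely
$p$-divisible. So the simple algebra $\End_k(W)$ has a one-dimensional
representation, and $\dim W=1$.
\end{proof}

\section{The projection onto the coradical}

In this section we turn a complement to $Q$ in $G$ into a complement to $K$
in $H$. The three theorems of the introduction follow. We end with a
finiteness corollary and two problems.

\begin{theorem}[= Theorem~\ref{splitting}]
Let $H$ be semisimple, and suppose that its coradical $K$ is a Hopf
subalgebra. Then $H$ is standard if and only if $\theta$ is the identity on
$V$ and on $V\otimes V$.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{examples}. Assume that it
holds, so that Section~4 applies.

The surjection $\rho$ makes $\Lambda_0$ a subgroup of $G$, of order prime
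to $p$, and $N'=k^{G/\Lambda_0}$. The group $Q$ is a normal Sylow
$p$-subgroup of $G$. By the Schur--Zassenhaus theorem, including its
conjugacy statement, $\Lambda_0$ is contained in a complement $\Lambda_1$
to $Q$. Consider the comodule subalgebra
\[
E'=k^{G/\Lambda_1}\subseteq N' .
\]
Averaging over $\Lambda_1$ shows that $E'$ is a direct summand of the
comodule $k^G$. Its socle is $E'\cap k^\Lambda=k1$. Hence $E'$ is an
injective hull of the trivial comodule.

By Lemma~\ref{compare}, $E'$ corresponds to a $K$-stable left coideal
subalgebra $E\subseteq N\subseteq H$ which is an injective hull of $k1$ in
$\cD$. In particular $E\cap K=k1$. Lemma~\ref{hull} gives
$\gr E\subseteq R$ and $\dim E=\dim R$. Thus $\gr E=R$, and multiplication
\[
E\otimes K\longrightarrow H
\]
is bijective.

The subspace $E^+K$ is an ideal, because $E^+$ is stable under the adjoint
action of $K$. It is a coideal, because
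$\Delta(x)\in x\otimes1+H\otimes E^+$ for $x\in E^+$. We obtain a Hopf
algebra projection $H\to H/E^+K\cong K$ whose right coinvariants are $E$.
By Radford's theorem \cite{R2}, $E$ is a Hopf algebra in $\YD(K)$ and
$H\cong E\# K$.

Since $\gr E=R$, the object $E$ belongs to $\cE$. Under the symmetric
equivalence $\cE\simeq\Rep\Lambda$ it becomes an ordinary Hopf algebra
$\omega(E)$, on which $\Lambda$ acts by automorphisms. As an algebra,
$\omega(E)$ is $E'$, which is commutative and semisimple of dimension
$|Q|$. Therefore $\omega(E)=k^P$ for a group $P$ of order $|Q|$, and
$E\cong\cO(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Corollary~\ref{tannakian} with Theorem~\ref{splitting}. For $p=2$,
every order is prime to $p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
The criterion for $H$ to be standard follows from (\ref{taftwilson}),
Corollary~\ref{commuting} and Theorem~\ref{splitting}. If $p=2$, then $H$
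is involutory by Theorem~\ref{main} and Proposition~\ref{examples}.

Let $p$ be odd. By Eq.~(\ref{square}) and Corollary~\ref{twist}, $S^2$ acts
trivially on $V$. By (\ref{cotensor}) it then acts trivially on $R$, and
hence on $\gr H$. So $S^2$ is unipotent on $H$. Since $H$ is unimodular,
Radford's formula \cite{R1} shows that $S^4$ is conjugation by an element
of $\Gamma$. The order of $S^2$ thus divides $2|\Gamma|$, which is prime to
$p$. It follows that $S^2=\id$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, $\dim H/|\Gamma|$ is a power of
$p$, and only finitely many isomorphism classes occur in each dimension.
In particular, in characteristic $2$ there are finitely many semisimple
pointed Hopf algebras of each dimension.
\end{corollary}
\begin{proof}
We have $\dim H=|P|\,|\Gamma|$. For a fixed dimension there are finitely
many choices of $\Gamma$, of a tensor subcategory $\cE$ of $\YD(\Gamma)$,
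of $P$, and of an action of $\Lambda$ on $P$. The symmetric fiber functor on
$\cE$ is unique up to isomorphism.
\end{proof}

Two problems remain.
\begin{enumerate}
\item Can the subgroup $\Gamma'$ of Proposition~\ref{residual} occur for
odd $p$? If not, every semisimple pointed Hopf algebra is standard.
\item Does the condition on $\theta$ in Theorem~\ref{splitting} hold for
every semisimple Hopf algebra whose coradical is a Hopf subalgebra?
\end{enumerate}

\begin{thebibliography}{EGNO}

\bibitem[AAH]{AAH} N.~Andruskiewitsch, I.~Angiono and I.~Heckenberger,
\textit{On finite GK-dimensional Nichols algebras of diagonal type},
Contemp. Math. \textbf{728} (2019), 1--23.

\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider,
\textit{Pointed Hopf algebras}, in: New Directions in Hopf Algebras,
MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

\bibitem[EG1]{EG1} P.~Etingof and S.~Gelaki,
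\textit{On finite-dimensional semisimple and cosemisimple Hopf algebras in
positive characteristic}, Internat. Math. Res. Notices (1998), 851--864.

\bibitem[EG2]{EG2} P.~Etingof and S.~Gelaki,
\textit{The classification of triangular semisimple and cosemisimple Hopf
algebras over an algebraically closed field}, Internat. Math. Res. Notices
(2000), 223--234.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\textit{Tensor Categories}, Math. Surveys Monogr. \textbf{205},
Amer. Math. Soc., 2015.

\bibitem[EOV]{EOV} P.~Etingof, V.~Ostrik and S.~Venkatesh,
\textit{Computations in symmetric fusion categories in characteristic $p$},
arXiv:1512.02309.

\bibitem[FT]{FT} W.~Feit and J.~G.~Thompson,
\textit{Solvability of groups of odd order}, Pacific J. Math. \textbf{13}
(1963), 775--1029.

\bibitem[KN]{KN} L.~Kadison and D.~Nikshych,
\textit{Hopf algebra actions on strongly separable extensions of depth two},
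Adv. Math. \textbf{163} (2001), 258--286.

\bibitem[Ka]{Ka} I.~Kaplansky, \textit{Bialgebras}, Lecture notes,
University of Chicago, 1975.

\bibitem[LR]{LR} R.~G.~Larson and D.~E.~Radford,
\textit{Finite dimensional cosemisimple Hopf algebras in characteristic $0$
are semisimple}, J. Algebra \textbf{117} (1988), 267--289;
\textit{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110}
(1988), 187--195.

\bibitem[Ma]{Ma} A.~Masuoka,
\textit{Semisimplicity criteria for irreducible Hopf algebras in positive
characteristic}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1925--1932.

\bibitem[M]{M} S.~Montgomery, \textit{Hopf Algebras and Their Actions on
Rings}, CBMS Regional Conf. Ser. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Na]{Na} M.~Nagata,
\textit{Complete reducibility of rational representations of a matric group},
J. Math. Kyoto Univ. \textbf{1} (1961), 87--99.

\bibitem[NZ]{NZ} W.~D.~Nichols and M.~B.~Zoeller,
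\textit{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989),
381--385.

\bibitem[R1]{R1} D.~E.~Radford,
\textit{The order of the antipode of a finite dimensional Hopf algebra is
finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem[R2]{R2} D.~E.~Radford,
\textit{The structure of Hopf algebras with a projection}, J. Algebra
\textbf{92} (1985), 322--347.

\bibitem[Sk]{Sk} S.~Skryabin,
\textit{Projectivity and freeness over comodule algebras}, Trans. Amer. Math.
Soc. \textbf{359} (2007), 2597--2623.

\bibitem[T]{T} M.~Takeuchi,
\textit{Finite Hopf algebras in braided tensor categories}, J. Pure Appl.
Algebra \textbf{138} (1999), 59--82.

\end{thebibliography}

\end{document}
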